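\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Fl}{\mathfrak{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues of long products of real random matrices]{The product of $m$ real $N\times N$ random matrices:\\ Large deviations of the eigenvalues and the onset of a real spectrum}
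\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of a product of $m$ independent real matrices of size $N$, without any invariance assumption. As $m\to\infty$ their moduli follow the singular values, and this forces the spectrum to become real. Sert conjectured that the two also obey the same large deviation principle, which is known for finitely supported laws in rank one. We prove the conjecture for every absolutely continuous law in every dimension, and deduce the exact exponential rate at which the spectrum becomes real. We then show that the conjecture is false in general. For each $N\ge4$ there is a finitely supported, Zariski dense law on $\SL_N(\Z)$ whose eigenvalues satisfy no large deviation principle at all. Finally, we let $N$ grow. For factors with independent smooth entries and an arbitrary bounded mean, a non-real eigenvalue occurs with probability at most $CN^5e^{-cm/N}$. The critical scale $m\asymp N$ of Ginibre products is therefore the slowest possible in this class.
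\end{abstract}

\maketitle

\section{Introduction and discussion of main results}

The theory of products of random matrices, which goes back to Furstenberg and Kesten \cite{FK}, is mostly a theory of singular values. Their growth rates are the Lyapunov exponents. The growth rates of the eigenvalues, called stability exponents \cite{GSO}, are harder to control, because the spectral radius is not submultiplicative. Under natural assumptions the two sets of exponents agree and are distinct, see \cite{GM,Gu,BQ,AS}.

For real matrices this has a visible consequence. Eigenvalues with distinct moduli cannot form conjugate pairs, so a long product has a real spectrum. This was found numerically by Lakshminarayan \cite{La}, proved for Ginibre factors by Forrester \cite{Fo}, and studied for other laws in \cite{HJL,TRR,NKR}. For a fixed number of Ginibre factors, in contrast, the number of real eigenvalues has order $\sqrt N$ \cite{EKS,Si}. Akemann and Byun \cite{AB} located the transition at $m=\alpha N$. They showed that the fraction of real eigenvalues tends to an explicit function $c(\alpha)$, and that $1-c(\alpha)$ has order $\alpha^{-3/2}e^{-\alpha/8}$ for large $\alpha$.

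The exponential factor in this result is the cost of a rare event, namely that two neighbouring exponents fail to separate. It is obtained from the Pfaffian structure of Ginibre products \cite{FI}, which has no counterpart for a general law. This leaves two questions. Do the singular values govern the eigenvalues also on the scale of exponentially rare events? And does the scale $m\asymp N$ have a meaning beyond invariant ensembles? These are the subject of this article.

\bigskip

Let $X_1,X_2,\dots$ be independent random elements of $\GL_N(\R)$, $N\ge2$, and put
\[
P_m:=X_m\cdots X_1 .
\]
We write $\NN_N(m)$ for the number of real eigenvalues of $P_m$. If $g$ has singular values $\sigma_1\ge\dots\ge\sigma_N$ and eigenvalues $\zeta_j$ with $|\zeta_1|\ge\dots\ge|\zeta_N|$, we set
\[
\kappa(g):=(\log\sigma_1,\dots,\log\sigma_N),\qquad \lambda(g):=(\log|\zeta_1|,\dots,\log|\zeta_N|),\qquad \rho(g):=|\zeta_1|.
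\]
In the next two subsections $N$ is fixed and the factors have a common law $\mu$.

\subsection{Large deviations of the eigenvalues}

A sequence $Z_m$ in $\R^N$ satisfies the \emph{weak large deviation principle} (weak LDP) with a lower semicontinuous rate function $I$ if
\[
\liminf_{m\to\infty}\frac1m\log\PP(Z_m\in G)\ge-\inf_G I,\qquad
\limsup_{m\to\infty}\frac1m\log\PP(Z_m\in H)\le-\inf_H I
\]
for all open $G$ and all compact $H$. The LDP is \emph{full} if $H$ may be any closed set. We say that $\mu$ has an \emph{exponential moment} if $\E\max(\|X_1\|,\|X_1^{-1}\|)^s<\infty$ for some $s>0$. We begin with what is known.

\begin{itemize}
\item \textbf{Singular values:} Suppose that the support of $\mu$ generates a Zariski dense semigroup in a reductive group, such as $\GL_N(\R)$ or $\SL_N(\R)$. Sert \cite{Se} proved that $\kappa(P_m)/m$ satisfies the weak LDP with a convex rate function, and the full LDP if $\mu$ has an exponential moment. We denote this rate function by $I$.
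\smallskip
\item \textbf{Eigenvalues:} Sert conjectured \cite[Section 6]{Se} that, under the same assumption, $\lambda(P_m)/m$ satisfies the weak LDP with the same rate function $I$. He verified this for Schottky semigroups. Boulanger, Mathieu, Sert and Sisto \cite{BMSS} proved it for finitely supported laws on groups of rank one. For the spectral radius in higher dimension, Xiao, Grama and Liu \cite{XGL} obtained precise asymptotics in part of the range.
\end{itemize}

Our first result proves the conjecture for all laws with a density. It needs no moment, regularity or positivity assumption.

\begin{thm}\label{Thm_ac}
Let $\mu$ be absolutely continuous on $\GL_N(\R)$. Then $\lambda(P_m)/m$ satisfies the weak LDP with the rate function $I$ of the singular values. If $\mu$ has an exponential moment, the LDP is full.
\end{thm}

Our second result shows that some assumption of this kind is needed.

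\begin{thm}\label{Thm_counter}
For each $N\ge4$ there is a finitely supported law $\mu$ whose support generates the group $\SL_N(\Z)$, and there are $c,C,\delta,\theta>0$, such that
\begin{align}
\PP\big(\rho(P_m)\le C\big)&\ge c\,e^{-\theta m} &&\text{for all odd } m,\label{odd}\\
\PP\big(\rho(P_m)\le e^{\delta m}\big)&\le e^{-(\theta+1)m} &&\text{for all even } m,\label{even}\\
\PP\big(\|P_m\|\le e^{\delta m}\big)&\le e^{-(\theta+1)m} &&\text{for all } m.\label{norm}
\end{align}
In particular, neither $\lambda(P_m)/m$ nor $\frac1m\log\rho(P_m)$ satisfies a weak LDP, with any rate function. Sert's conjecture is therefore false.
\end{thm}

The Zariski closure of a semigroup of invertible matrices is a group, and $\SL_N(\Z)$ is Zariski dense in $\SL_N(\R)$. Hence $\mu$ satisfies the hypothesis of the conjecture.

\begin{rmk*}
The failure is not only an effect of parity. If the identity matrix is added as one more letter in the construction of Section~\ref{Section_counter}, the same proof gives \eqref{odd} and \eqref{norm} for all $m$. A small spectral radius then remains exponentially more likely than a small norm. Our construction needs two commuting free groups, and we do not know what happens for finitely supported laws when $N=3$.
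\end{rmk*}

\subsection{Probability of a real spectrum for fixed $N$}

For Zariski dense laws with an exponential moment, the estimates of \cite[Chapter 14]{BQ} imply that $\PP(\NN_N(m)<N)$ decays exponentially. Theorem~\ref{Thm_ac} allows us to identify the rate.

\begin{cor}\label{Cor_rate}
Suppose that $\mu$ has an exponential moment, and a density which is bounded below by a positive constant in a neighbourhood of $t\,\OO(N)$ for some $t>0$. Then
\[
\lim_{m\to\infty}-\frac1m\log\PP\big(\NN_N(m)<N\big)=\theta_N:=\inf\{I(x):\ x_i=x_{i+1}\text{ for some } i\}.
\]
\end{cor}

This covers, for instance, i.i.d.\ entries with a finite moment of some positive order and a bounded density that is continuous and positive at the origin.

For comparison, consider Ginibre factors with $N$ even. The contour integral for the coefficients $b_{j,k}$ in \cite[Section 2]{AB} is a Mellin inversion formula. The expression for $\E\,\NN_N(m)$ in \cite[Lemma 3.1]{AB}, due to \cite{FI}, can thus be written as
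\begin{equation}\label{Ginibre}
N-\E\,\NN_N(m)=2\sum_{i=1}^{N-1}\PP\Big(\prod_{j=1}^m\chi^2_{i,j}>\prod_{j=1}^m\chi^2_{i+1,j}\Big),
\end{equation}
where the $\chi^2_{i,j}$ are independent chi-squared variables with $i$ degrees of freedom. Cram\'er's theorem gives
\begin{equation}\label{thetaG}
\theta_N=\log\frac{\Gamma(\frac N2)\,\Gamma(\frac{N-1}2)}{\Gamma(\frac N2-\frac14)^2}\sim\frac1{8N},\qquad (N\to\infty),
\end{equation}
in agreement with the factor $e^{-\alpha/8}$ above.

\subsection{Probability of a real spectrum for growing $N$}

We now ask for bounds that are uniform in the dimension. Let
\begin{equation}\label{model}
X_j=A_j+\frac{\eps}{\sqrt N}\,\Xi_j,\qquad \|A_j\|\le1,\quad 0<\eps\le1,
\end{equation}
where the $A_j$ are arbitrary deterministic real matrices. The entries of all the $\Xi_j$ are independent and centred, and each has an absolutely continuous density $p$ with
\begin{equation}\label{Fisher}
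\int_\R(1+x^2)\Big(p(x)+\frac{p'(x)^2}{p(x)}\Big)\,dx\le\Lambda .
\end{equation}
The density may vary from entry to entry. The factors need not be identically distributed.

\begin{thm}\label{Thm_uniform}
There are $c,C>0$, depending only on $\Lambda$, such that the following hold for all $N$, $m$, $\eps$ and $A_1,\dots,A_m$.
\begin{enumerate}
\item[(i)] For $1\le i<N$,
\[
\E\sqrt{\sigma_{i+1}(P_m)/\sigma_i(P_m)}\le CN\exp(-c\,\eps^2m/N).
\]
\item[(ii)] We have
\[
\PP\big(\NN_N(m)<N\big)\le C\eps^{-1}N^5\exp(-c\,\eps^2m/N).
\]
\end{enumerate}
\end{thm}

Thus $\E\,\NN_N(m)=N-o(1)$ as $N\to\infty$ as soon as $m\ge C\eps^{-2}N\log(N/\eps)$, whatever the means are. The dependence on $N$ is optimal. By \eqref{thetaG}, the order $1/N$ of the exponent cannot be improved. Moreover, the Berry--Esseen theorem applied to the terms $i\ge N/2$ of \eqref{Ginibre} shows that $N-\E\,\NN_N(m)\to\infty$ for Ginibre factors when $N\le m\le cN\log N$.

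In fixed dimension, effective gaps between singular values of noisy products were obtained by Bednarski, DeWitt and Quas \cite{BDQ}. Quantitative estimates for large matrices are the subject of the recent work of Drogin \cite{Dr}. Part (i) is close in spirit to these papers, and for us it is mainly a step towards part (ii). The theorem does not cover discrete entries, and it does not determine the fraction of real eigenvalues inside the window $m\asymp N$.

\medskip

\noindent{\bf Organisation of the paper.} Section~\ref{Section_prelim} collects facts on invariant flags and two deterministic lemmas. In Section~\ref{Section_ac} we prove Theorem~\ref{Thm_ac} and Corollary~\ref{Cor_rate}. Section~\ref{Section_counter} contains the construction for Theorem~\ref{Thm_counter} and can be read on its own. Theorem~\ref{Thm_uniform} is proved in Section~\ref{Section_uniform}.

\section{Preliminaries}\label{Section_prelim}

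In this section we fix notation for flags, recall the Jacobian of the real Schur decomposition, and prove two lemmas from linear algebra.

\bigskip

A \emph{type} is a composition $\tau=(n_1,\dots,n_q)$ of $N$ with parts $1$ or $2$. It divides $\{1,\dots,N\}$ into consecutive blocks. Let $\Fl_\tau$ be the manifold of flags in $\R^N$ whose successive quotients have dimensions $n_a$. It carries an $\OO(N)$-invariant Riemannian distance $d$, and an invariant probability measure which we write as $\vol$ or $dF$.

For each $F$ choose, measurably, $O_F\in\OO(N)$ mapping the standard flag to $F$. For $g\in\GL_N(\R)$ the matrix $O_{gF}^TgO_F$ is block upper triangular. Its diagonal blocks $g_{F,a}$ satisfy
\begin{equation}\label{cocycle}
(hg)_{F,a}=h_{gF,a}\,g_{F,a},\qquad \|g_{F,a}^{\pm1}\|\le\|g^{\pm1}\|.
\end{equation}
For $z\in\R^N$ and $r>0$, we say that $F$ is \emph{$(z,r)$-adapted} to $g$ if $|\log\sigma-z_j|\le r$ for every block $a$, every singular value $\sigma$ of $g_{F,a}$ and every index $j$ in that block.

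The change of variables for the block Schur decomposition, cf.\ \cite{Ed97}, reads
\begin{equation}\label{Schur}
\int\sum_{F\in\Fl_\tau:\ gF=F}\phi(g,F)\,dg=c_\tau\int_{\Fl_\tau}\int\phi(O_FTO_F^T,F)\prod_{a<b}|\mathrm{Res}(T_a,T_b)|\,dT\,dF
\end{equation}
for $\phi\ge0$. Here $T$ runs over block upper triangular matrices with diagonal blocks $T_a$, and $\mathrm{Res}(T_a,T_b)$ is the product of the differences between an eigenvalue of $T_a$ and one of $T_b$. Indeed, the part of $\Omega T-T\Omega$ below the diagonal blocks is a triangular function of the blocks $\Omega_{ba}$, $a<b$, of a skew-symmetric matrix $\Omega$, with diagonal terms $\Omega_{ba}T_a-T_b\Omega_{ba}$.

The first lemma shows that adapted flags determine the singular values of a long product.

\begin{lem}\label{Lem_concat}
Let $z_1\ge\dots\ge z_N$, $r\ge1$ and $L\ge1$. There is $C_0$, independent of $k$, with the following property. If $\|g_j\|\le L$, $F_j=g_jF_{j-1}$, and $F_{j-1}$ is $(z,r)$-adapted to $g_j$ for $1\le j\le k$, then
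\[
|\kappa(g_k\cdots g_1)-kz|_\infty\le3Nrk+C_0 .
\]
\end{lem}

\begin{proof}
Put $T_j=O_{F_j}^Tg_jO_{F_{j-1}}$ and $Z_p=z_1+\dots+z_p$. The block diagonal part $D_j$ of $T_j$ satisfies $\|\wedge^pD_j\|\le e^{Z_p+pr}$. Let $\Delta=\diag(t^aI_{n_a})_a$. As $t\to\infty$ we have $\Delta T_j\Delta^{-1}-D_j\to0$, uniformly under our assumptions. For a fixed large $t$ this gives $\|\wedge^p(\Delta T_j\Delta^{-1})\|\le e^{Z_p+2Nr}$. Hence
\[
\log\|\wedge^p(T_k\cdots T_1)\|\le k(Z_p+2Nr)+C_0 .
\]
Applying $\wedge^p(T_k\cdots T_1)$ to $e_1\wedge\dots\wedge e_p$ gives the lower bound $k(Z_p-pr)$. If $p$ cuts a block, one uses here the smallest singular values in that block. Since $\log\|\wedge^pg\|=\kappa_1(g)+\dots+\kappa_p(g)$, taking differences in $p$ completes the proof.
\end{proof}

If $S=U\Sigma V^T$ is a singular value decomposition, then $XS$ is conjugate to $Y\Sigma$ with $Y=V^TXU$. The second lemma concerns matrices of this form. We write $Y_{[i]}$ for the leading $i\times i$ submatrix of $Y$. We write $J_i$ for the identity matrix with the block in positions $i,i+1$ replaced by $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

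\begin{lem}\label{Lem_real}
Let $\Sigma=\diag(\sigma_1\ge\dots\ge\sigma_N>0)$ and $\omega_i=\sqrt{\sigma_{i+1}/\sigma_i}$. Let $Y$ be real.
\begin{enumerate}
\item[(i)] Suppose that $T\ge1$, $\|Y\|\le T$, and that $\|Y_{[i]}^{-1}\|\le T$ and $\omega_i<1/(6T^3)$ for all $i<N$. Then all eigenvalues of $Y\Sigma$ are real.
\item[(ii)] If $\|Y-J_i\|<\omega_i/4$ for some $i$, then $Y\Sigma$ has a non-real eigenvalue.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b=\sqrt{\sigma_i\sigma_{i+1}}$.

(i) Let $|z|=b$. Divide the $j$-th column of $Y\Sigma-z$ by $\sigma_j$ if $j\le i$, and by $z$ if $j>i$. The resulting matrix $M(z)$ is within $2T\omega_i$ of
\[
M_0=\begin{pmatrix}Y_{[i]}&0\\Y_{21}&-I\end{pmatrix},\qquad\text{and}\qquad\|M_0^{-1}\|\le3T^2,
\]
where $Y_{21}$ is the lower left block of $Y$. So $\det M(z)$ has no zero on the circle and has winding number zero. Since $\det(Y\Sigma-z)=\sigma_1\cdots\sigma_i\,z^{N-i}\det M(z)$, exactly $N-i$ eigenvalues lie inside the circle. This holds for every $i$, so the moduli of the eigenvalues are distinct.

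(ii) The matrix $J_i\Sigma$ has the eigenvalue $\mathrm{i}b$. Let $|z-\mathrm{i}b|=b/2$. Then $\sigma_j/|\sigma_j-z|\le2$ for every $j$. With $\Sigma'=\diag(\sigma_i,\sigma_{i+1})$ we have
\[
\Sigma'(J\Sigma'-z)^{-1}=-\frac{b^2J+z\Sigma'}{z^2+b^2},\qquad |z^2+b^2|\ge\frac34b^2 .
\]
Hence $\|\Sigma(J_i\Sigma-z)^{-1}\|\le4/\omega_i$. It follows that no eigenvalue meets this circle as $J_i$ is deformed linearly into $Y$. The disc it bounds is disjoint from the real line.
\end{proof}

\section{Proof of Theorem \ref{Thm_ac} and Corollary \ref{Cor_rate}}\label{Section_ac}

The difficulty in Theorem~\ref{Thm_ac} is the upper bound. Given a product with atypical eigenvalues, we have to build a much longer product with equally atypical singular values, at the same cost per factor. We first express the probability of the eigenvalue event through flags that almost return to themselves. Such returns can then be repeated independently. Integration over invariant flags was used to study eigenvalues by Dedieu and Shub \cite{DS}. Concatenation is also the method of \cite{Se}, and cyclic shifts are used in \cite{BMSS}.

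\bigskip

\begin{prop}\label{Prop_volume}
Let $K\subset\GL_N(\R)$ be compact and $\eta>0$. There is $C$ such that for all $S\in\GL_N(\R)$, $z\in\R^N$ and $r>0$,
\begin{multline*}
\Leb\{Y\in K:\ |\lambda(YS)-z|_\infty\le r\}\\
\le C\sum_\tau\vol\{F\in\Fl_\tau:\ F\text{ is $(z,r+C)$-adapted to }S,\ d(F,KSF)\le\eta\}.
\end{multline*}
\end{prop}

The point is that $C$ does not depend on $S$, which will be exponentially ill-conditioned.

\begin{proof}
Constants in this proof depend only on $N$, $K$ and $\eta$. Every real matrix $g=YS$ has an invariant flag $F$, of some type $\tau$, for which the eigenvalues of the blocks $T_a=g_{F,a}$ have non-increasing moduli and the blocks of size two have non-real eigenvalues. We apply \eqref{Schur} to these flags only. For them,
\begin{equation}\label{Res}
|\mathrm{Res}(T_a,T_b)|\le2^{n_an_b}|\det T_a|^{n_b},\qquad a<b .
\end{equation}
For fixed $F$ write $T=Y'S'$, where $S'=O_{SF}^TSO_F$ and $Y'=O_F^TYO_{SF}$. Both are block upper triangular, with diagonal blocks $S_a$ and $Y_a$, say. We have
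\[
dg=|\det S|^N\,dY,\qquad dT=\prod_a|\det S_a|^{n_1+\dots+n_a}\,dY' .
\]
Together with \eqref{Res}, all powers of $\det S_a$ cancel. The remaining factor is at most a constant times $\prod_a|\det Y_a|^{n_{a+1}+\dots+n_q}$, which is bounded on $K$. The volume in question is thus at most
\begin{equation}\label{inner}
C\sum_\tau\int_{\Fl_\tau}\Leb(\mathcal Y_F)\,dF .
\end{equation}
Here $\mathcal Y_F$ is the set of those $Y'$ for which $Y\in K$, the blocks $Y_aS_a$ are as described above, and $|\lambda(YS)-z|_\infty\le r$.

Fix $F$ with $\mathcal Y_F\neq\emptyset$. Put $u_a=n_a^{-1}\log|\det S_a|$. As $Y_a^{\pm1}$ is bounded, $|u_a-z_j|\le r+C$ for every $j$ in block $a$. For a block of size two, choose orthonormal bases with
\[
S_af_1=e^{u_a+s_a}f_1',\qquad S_af_2=e^{u_a-s_a}f_2',\qquad s_a\ge0 .
\]
Non-real eigenvalues require $|\tr Y_aS_a|\le2|\det Y_aS_a|^{1/2}\le Ce^{u_a}$. This forces
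\begin{equation}\label{y11}
|\langle f_1,Y_af_1'\rangle|\le Ce^{-s_a}.
\end{equation}
Let $s_0$ be a large constant, and let $\mathcal A(F)$ be the set of blocks of size two with $s_a>s_0$. By \eqref{y11},
\begin{equation}\label{LebY}
\Leb(\mathcal Y_F)\le C\prod_{a\in\mathcal A(F)}e^{-s_a}.
\end{equation}

We now refine $F$ to a flag $F'$. In each block $a\in\mathcal A(F)$ we insert the line spanned by
\[
v=f_2\cos\varphi+f_1\sin\varphi,\qquad \tfrac12e^{-s_a}\le\varphi\le e^{-s_a}.
\]
Then $\|S_av\|$ is comparable to $e^{u_a}$, and hence so is $|\det S_a|/\|S_av\|$. The blocks that were not refined have $s_a\le s_0$. Therefore $F'$ is $(z,r+C)$-adapted to $S$.

Next take any $Y'\in\mathcal Y_F$. The line of $S_av$ makes an angle at most $Ce^{-s_a}$ with $f_1'$. By \eqref{y11} and the bounds on $Y_a^{\pm1}$, the line of $Y_aS_av$ makes an angle at most $Ce^{-s_a}$ with $f_2$, and hence with $v$. These two constants do not depend on $s_0$. Since $YSF'$ and $F'$ both refine $F$, we obtain $d(F',YSF')\le\eta$ once $s_0$ is large enough.

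The flags $F'$ so constructed occupy a fraction at least $c\prod_{a\in\mathcal A(F)}e^{-s_a}$ of the fibre above $F$. Compare this with \eqref{LebY}, integrate over $F$, and sum over the finitely many values of $\tau$ and $\mathcal A(F)$. This bounds \eqref{inner} as claimed.
\end{proof}

The next lemma lets two factors complete an approximate return.

\begin{lem}\label{Lem_smooth}
Let $\mu$ be absolutely continuous, $Y=X_2X_1$ and $\delta>0$. There are compact sets $K\subset K^+\subset\GL_N(\R)$ and $\eta,c>0$ with the following properties. We have $\PP(Y\notin K)\le\delta$, and the density of $Y$ is bounded on $K$. If $F,F'\in\Fl_\tau$ and $d(F,KF')\le\eta$, then
\[
\PP(Y\in K^+,\ YF'\in E)\ge c\vol(E)\qquad\text{for all Borel }E\subset B(F,\eta).
\]
\end{lem}

\begin{proof}
With respect to Haar measure, the density $f$ of $Y$ is a convolution of two non-negative functions. It is an increasing limit of convolutions of bounded, compactly supported functions, and so it is lower semicontinuous. Thus $\{f>0\}$ is open. Choose a compact $K\subset\{f>0\}$ of probability at least $1-\delta$ on which $f$ is bounded, and a compact neighbourhood $K^+\subset\{f>0\}$ of $K$. Then $f$ is bounded below on $K^+$, where Haar and Lebesgue measure are comparable.

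Take $Y_0\in K$ with $d(F,Y_0F')\le\eta$. Let $O$ be uniform on $\{O\in\OO(N):\|O-I\|\le r_0\}$, and let $Y_1$ be independent and uniform on $\{\|Y_1-Y_0\|\le r_1\}$, with $r_1\le r_0$. For small $r_0$, uniformly in $Y_0$, the product $OY_1$ lies in $K^+$. It has a bounded density, so the law of $Y$ on $K^+$ dominates a constant multiple of its law.

Given $Y_1$, the flag $OY_1F'$ has a density bounded below on a ball about $Y_1F'$ whose radius depends only on $r_0$ and $N$. Let $3\eta$ be this radius, and choose $r_1$ so small that always $d(Y_1F',Y_0F')\le\eta$. The ball then contains $B(F,\eta)$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{Thm_ac}]
The support of $\mu$ is Zariski dense, so Sert's theorem applies. It suffices to prove matching lower and upper bounds for small balls around each $x\in\R^N$, see \cite[Theorem 4.1.11]{DZ}. We may assume $x_1\ge\dots\ge x_N$, since both $\kappa$ and $\lambda$ take values in this closed cone.

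\smallskip
\emph{Lower bound.} Let $M$ be an operator of norm one on $\wedge^p\R^N$. The $p\times p$ minors of a matrix are linearly independent polynomials, so $\tr(\wedge^pX_m\cdot M)\ne0$ almost surely. By compactness, $\PP(|\tr(\wedge^pX_m\cdot M)|\le t)\to0$ as $t\to0$, uniformly in $M$. Moreover,
\[
\binom Np^{-1}|\tr\wedge^pP_m|\le\rho(\wedge^pP_m)\le\|X_m\|^p\,\|\wedge^pP_{m-1}\| .
\]
Hence, for a constant $C$ and conditionally on $P_{m-1}$, we have $|\lambda(P_m)-\kappa(P_{m-1})|_\infty\le C$ with probability at least $1/2$. The lower bound for $\lambda$ follows from that for $\kappa$.

\smallskip
\emph{Upper bound.} Fix $\eps,\delta>0$, and take $K,K^+,\eta,c$ from Lemma~\ref{Lem_smooth}. Constants below do not depend on $m$. Let $Y$ and $S$ be independent, with the laws of $P_2$ and $P_{m-2}$. The probability that none of the products $X_{2j}X_{2j-1}$, $j\le m/2$, lies in $K$ is at most $\delta^{\lfloor m/2\rfloor}$. The spectrum and the joint law of the factors are invariant under cyclic shifts. Therefore
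\begin{equation}\label{cyclic}
\PP\big(|\lambda(P_m)-mx|_\infty\le\eps m\big)\le\delta^{\lfloor m/2\rfloor}+m\,p_m,
\end{equation}
where $p_m:=\PP\big(Y\in K,\ |\lambda(YS)-mx|_\infty\le\eps m\big)$.

Apply Proposition~\ref{Prop_volume} conditionally on $S$, and cover each $\Fl_\tau$ by finitely many balls of radius $\eta/2$. We find a type $\tau$, one of these balls $U$, and a number $L=L(m)$ with the following property. For a uniform $F\in\Fl_\tau$ independent of $S$, the event
\begin{equation}\label{good}
F\in U,\quad F\text{ is $(mx,\eps m+C)$-adapted to }S,\quad d(F,KSF)\le\eta,\quad\|S\|\le L
\end{equation}
has probability $q_m\ge p_m/C$.

Now let $g_j=Y_jS_j$, $j\ge1$, be independent copies of $YS$, so that $g_k\cdots g_1$ has the law of $P_{km}$. Let $F_0$ be uniform and independent of them, and put $F_j=g_jF_{j-1}$. Call step $j$ \emph{good} if $(F_{j-1},S_j)$ satisfies \eqref{good} and $Y_j\in K^+$. Let $\nu_j$ be the law of $F_j$, restricted to the event that the first $j$ steps are good.

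On the event \eqref{good} we have $U\subset B(F,\eta)$. So Lemma~\ref{Lem_smooth}, with $F'=SF$, shows that $\nu_{j-1}\ge a\vol|_U$ implies $\nu_j\ge a\,c\,q_m\vol|_U$. Hence the first $k$ steps are all good with probability at least $(cq_m)^k\vol(U)$.

For large $m$, it follows from \eqref{cocycle} that in a good step $F_{j-1}$ is $(mx,2\eps m)$-adapted to $g_j$. The norm of $g_j$ is bounded by a number depending only on $m$. Keeping $m$ fixed, Lemma~\ref{Lem_concat} gives, for all large $k$,
\[
\PP\big(|\kappa(P_{km})-kmx|_\infty\le7N\eps\,km\big)\ge(cq_m)^k\vol(U).
\]
Let $k\to\infty$ and use the upper bound in the weak LDP for $\kappa$. We obtain
\[
p_m\le Cq_m\le C'\exp\Big(-m\inf_{|y-x|_\infty\le7N\eps}I(y)\Big).
\]
Insert this in \eqref{cyclic}, and let $m\to\infty$, then $\delta\to0$, then $\eps\to0$. Since $I$ is lower semicontinuous, this is the required upper bound.

Finally, $|\lambda(P_m)|_\infty\le\sum_{j\le m}\log\max(\|X_j\|,\|X_j^{-1}\|)$. An exponential moment thus gives exponential tightness, and the weak LDP is then full.
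\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_rate}]
If $P_m$ has a non-real eigenvalue, then $\lambda(P_m)$ lies in the closed set defining $\theta_N$. Theorem~\ref{Thm_ac} gives the upper bound on the probability.

Conversely, let $x_i=x_{i+1}$ and $\eps>0$, and write $P_{m-1}=U\Sigma V^T$. By the LDP for $\kappa$, we have $\omega_i\ge e^{-\eps m}$ with probability at least $e^{-m(I(x)+o(1))}$. Given $P_{m-1}$, the assumption on the density shows that $\|t^{-1}V^TX_mU-J_i\|<\omega_i/4$ with probability at least $c\,\omega_i^{N^2}$. By Lemma~\ref{Lem_real}(ii),
\[
\PP(\NN_N(m)<N)\ge e^{-m(I(x)+N^2\eps+o(1))}.
\]
Letting $\eps\to0$ and optimising over $x$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Thm_counter}}\label{Section_counter}

The norm of a product depends on its factors arranged on a line, and the spectrum on the same factors arranged on a circle. We use two commuting free groups in which cancellations take place at different points of the circle. Exponentially many words then cancel in both groups when read cyclically, but no choice of starting point reveals both cancellations.

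\bigskip

We start with a free group in $\SL_2(\Z)$. For an element $\gamma$ of a free group, let $|\gamma|$ be its reduced length and $|\gamma|_c$ its cyclically reduced length.

\begin{lem}\label{Lem_free}
For each $q\ge1$ there are $a,b_1,\dots,b_q\in\SL_2(\Z)$, freely generating a free group, and $C_q$, such that every element $\gamma$ of this group satisfies
\[
|\gamma_{11}|\ge2^{|\gamma|},\qquad\|\gamma\|\le C_q|\gamma_{11}|,\qquad\rho(\gamma)\ge2^{|\gamma|_c}.
\]
\end{lem}

\begin{proof}
Put $U_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, $T_s=U_sJ=\left(\begin{smallmatrix}s&-1\\1&0\end{smallmatrix}\right)$ and $g_s=T_sU_s$. Then $g_s^{-1}=-g_{-s}$. Take as generators the $g_s$ with $s=3,6,\dots,3(q+1)$. A reduced word of length $\ell\ge1$ equals $\pm\Pi\,U_{s_\ell}$, where
\[
\Pi=T_{s_1}T_{s_1+s_2}\cdots T_{s_{\ell-1}+s_\ell}
\]
and all subscripts have modulus at least $3$. Such a matrix $T_s$ preserves the cone $\{|v_2|\le|v_1|\}$ and at least doubles $|v_1|$. This holds both for column vectors and for row vectors. So $|\Pi_{11}|\ge2^\ell$ and $|\Pi_{12}|,|\Pi_{21}|\le|\Pi_{11}|$. Since $\det\Pi=1$, also $|\Pi_{22}|\le2|\Pi_{11}|$. As $|\gamma_{11}|=|\Pi_{11}|$, this proves freeness and the first two bounds. The third follows by taking powers of a cyclically reduced conjugate.
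\end{proof}

Consider the $2q+1$ letters $R_x$, $L_x$ ($1\le x\le q$) and $M$. We call $x$ the \emph{index} of $R_x$ and $L_x$. Define two morphisms from words in these letters to the free group by
\[
\begin{array}{c|ccc}
&R_x&L_x&M\\\hline
\pi&b_x&b_x^{-1}&a\\
\pi'&b_x&a^{-1}b_x^{-1}a&a^{-1}
\end{array}
\]
and put $\Phi(w)=(\pi(w)\otimes\pi'(w))\oplus I_{N-4}\in\SL_N(\Z)$.

To obtain Zariski density we add $N(N-1)+1$ \emph{extra letters}. With $E_{ij}$ the matrix units and $k$ a large integer, their images under $\Phi$ are
\[
H_g=(I+kE_{12})\,g\,(I+kE_{21})=k^2E_{11}+O(k),\qquad g\in\{I\}\cup\{I+E_{ij}:i\ne j\}.
\]
We have $H_gH_I^{-1}=(I+kE_{12})\,g\,(I+kE_{12})^{-1}$, so these matrices generate the group $\SL_N(\Z)$. Let $Q$ be the total number of letters, and let $\mu$ be the image under $\Phi$ of the uniform law on them. Then $P_m$ has the law of $\Phi(w)$ for a uniform word $w$ of length $m$.

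For a word without extra letters, put
\[
D(w)=|\pi(w)|_c+|\pi'(w)|_c,\qquad D'(w)=|\pi(w)|+|\pi'(w)| .
\]
If $w$ has extra letters, place it on a circle. Let $w_1,\dots,w_j$ be the possibly empty segments between consecutive extra letters, and put $D(w)=D'(w)=\sum_iD'(w_i)$.

\begin{lem}\label{Lem_length}
If $k$ is large enough in terms of $q$ and $N$, then every word satisfies $\rho(\Phi(w))\ge2^{D(w)}$ and $\|\Phi(w)\|\ge2^{D'(w)}$.
\end{lem}

\begin{proof}
For words without extra letters this follows from Lemma~\ref{Lem_free}. That lemma also shows that $\gamma=\Phi(w_i)$ satisfies $|\gamma_{11}|\ge2^{D'(w_i)}$ and $\|\gamma\|\le C|\gamma_{11}|$, with $C=C_q^2\ge1$. If $v$ lies in the cone $\{\|v-v_1e_1\|\le|v_1|/(2C)\}$, then
\[
|(\gamma v)_1|\ge\tfrac12|\gamma_{11}v_1|,\qquad\|\gamma v\|\le4C|(\gamma v)_1| .
\]
For large $k$, the vector $H_g\gamma v$ therefore lies in the cone again, and its first coordinate has modulus at least $|\gamma_{11}v_1|$. Apply this to the powers of a cyclic shift of $w$ that begins with an extra letter. We get $\|\Phi(w)\|\ge\rho(\Phi(w))\ge\prod_i2^{D'(w_i)}$.
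\end{proof}

The main step is to count the words for which these lengths are small.

\begin{prop}\label{Prop_count}
Let $B=9N^2$. At most $B^mq^{m/8}$ words of length $m$ have $D'(w)\le m/8$. If $m$ is even, at most $B^mq^{3m/8}$ words of length $m$ have $D(w)\le m/8$.
\end{prop}

\begin{proof}
Spell out $\pi(w)$ and $\pi'(w)$ letter by letter, and reduce them by successive cancellations. We reduce cyclically when we consider $D(w)$ for a word without extra letters. In all other cases we reduce linearly, within each segment.

Each letter $R_x$ or $L_x$ contributes exactly one symbol $b_x^{\pm1}$. The cancellations of these symbols define two non-crossing partial matchings of the positions of $w$, one for $\pi$ and one for $\pi'$. Each edge joins an $R$ to an $L$ with the same index. It also comes with an arc between the two symbols, whose content cancels completely. The total exponent of $a$ on this arc vanishes, and the arc contains an even number of letters $R$ and $L$.

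The exponent of $a$ restricts the arcs as follows.
\begin{itemize}
\item On the arc of a $\pi$-edge the exponent is the number $n$ of letters $M$ in it. So the arc contains no $M$.
\item On the arc of a $\pi'$-edge the exponent is $-1-n$ if the arc runs forward from an $R$ to an $L$, and $1-n$ if it runs forward from an $L$ to an $R$. So the arc runs from an $L$ to an $R$ and contains exactly one $M$.
\end{itemize}

Consider the multigraph formed by both matchings on the positions of the letters $R$ and $L$. Its components are paths, possibly with one vertex, and cycles. The index is constant on each component. Every path contains a position that is unmatched in at least one of the matchings. Hence the number of paths is at most $D(w)$ or $D'(w)$, respectively.

A cycle alternates between the two kinds of edges. We can traverse it so that each $\pi'$-edge leads from an $L$ to an $R$. Each $\pi'$-edge then passes one letter $M$ in the forward direction, and each $\pi$-edge passes none. Under linear reduction such a walk cannot close, so there are no cycles.

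Under cyclic reduction, the number of $\pi'$-edges in a cycle is a positive multiple of the number of letters $M$ in $w$. Suppose that a cycle has only two vertices. Then $w$ contains exactly one $M$. It lies in the arc of the $\pi'$-edge and not in the arc of the $\pi$-edge, so these two arcs are complementary. Each contains an even number of letters $R$ and $L$, and hence $m$ is odd. For even $m$, every cycle thus has at least four vertices, and there are at most $m/4$ cycles.

A word is determined by its letters with the indices erased, the two matchings, and one index for each component. There are at most $N(N-1)+4\le N^2$ choices for each letter with its index erased. There are at most $3^m$ non-crossing partial matchings. The number of components is at most $m/8$ in the first case and $m/8+m/4$ in the second. This proves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_counter}]
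Choose $q\ge(eB)^8$, and then $k$ as in Lemma~\ref{Lem_length}. Put $\delta=\frac18\log2$ and $\theta=\log(Q/\sqrt q)$. By Lemma~\ref{Lem_length} and Proposition~\ref{Prop_count}, the probabilities in \eqref{even} and \eqref{norm} are at most
\[
Q^{-m}B^mq^{3m/8}=e^{-\theta m}(Bq^{-1/8})^m\le e^{-(\theta+1)m}.
\]
For $m=2\ell+1$, consider the $q^\ell$ words
\[
w=R_{x_1}\cdots R_{x_\ell}\,L_{x_\ell}\cdots L_{x_1}\,M .
\]
With $b=b_{x_1}\cdots b_{x_\ell}$ we have $\pi(w)=a$ and $\pi'(w)=ba^{-1}b^{-1}$. Hence $\rho(\Phi(w))=\rho(a)^2$. These words have total probability $Q^{-m}q^\ell=q^{-1/2}e^{-\theta m}$, which gives \eqref{odd}.

Suppose that $\lambda(P_m)/m$ satisfied a weak LDP with rate function $\widetilde I$. On $\SL_N(\R)$ we have $\log\rho\le|\lambda|_\infty\le N\log\rho$. So \eqref{odd} and the upper bound for small closed balls give $\widetilde I(0)\le\theta$. On the other hand, \eqref{even} and the lower bound for an open ball give $\widetilde I(0)\ge\theta+1$. This is a contradiction. The same argument applies to $\frac1m\log\rho(P_m)$.
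\end{proof}

\section{Proof of Theorem \ref{Thm_uniform}}\label{Section_uniform}

In this section $c$ and $C$ depend only on $\Lambda$. A gap between two consecutive exponents is produced by the action on a circle of flags, cf.\ \cite{Le,BDQ}. On these circles we use the absence of almost invariant vectors in a unitary representation. This idea goes back to Furstenberg \cite{Fu} and Virtser \cite{Vi}, and was used quantitatively in \cite{SVW}. The dimension enters the exponent only through the following lemma.

\bigskip

\begin{lem}\label{Lem_TV}
Let $X$ be one of the factors \eqref{model}, let $u,v$ be orthonormal, and put $h_s=I+s\,uv^T$. The total variation distance between the laws of $X$ and $Xh_s$ is at most $C|s|\sqrt N/\eps$.
\end{lem}

\begin{proof}
Let $f$ be the density of $X$. The flow $X\mapsto Xh_s$ preserves Lebesgue measure. So the distance is at most
\[
\big\|\sqrt{f(\cdot\,h_s)}-\sqrt f\big\|_{L^2}\le\frac{|s|}2\,\big(\E\,Z^2\big)^{1/2},\qquad Z:=\langle\nabla\log f(X),Xuv^T\rangle .
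\]
Let $\xi_a$ be the $a$-th row of $\Xi$, and let $\zeta_a$ be the vector of scores $\zeta_{ab}=p_{ab}'(\xi_{ab})/p_{ab}(\xi_{ab})$. Then
\[
Z=\sum_{a=1}^N\Big(\frac{\sqrt N}\eps(Au)_a+\langle\xi_a,u\rangle\Big)\langle\zeta_a,v\rangle .
\]
The summands are independent. They are centred, because $\E\zeta_{ab}=0$, $\E\xi_{ab}\zeta_{ab}=-1$ and $u\perp v$. By \eqref{Fisher} we have $\E\langle\zeta_a,v\rangle^2\le\Lambda$. Expanding the fourth moment gives $\E\langle\xi_a,u\rangle^2\langle\zeta_a,v\rangle^2\le\Lambda+\Lambda^2+2$. Since $\|Au\|\le1$, we obtain $\E Z^2\le CN/\eps^2$.
\end{proof}

Fix $i<N$. For a pair $\beta=(V^-\subset V^+)$ of subspaces of dimensions $i-1$ and $i+1$, let $W_\beta$ be the orthogonal complement of $V^-$ in $V^+$. Let $\mathcal H_\beta$ be the $L^2$ space of the projective line of $W_\beta$, with the uniform probability measure $d\ell$. A matrix $g$ induces a map $g_\beta:W_\beta\to W_{g\beta}$. Representing a line $\ell$ by a unit vector, define
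\[
g^*:\mathcal H_{g\beta}\to\mathcal H_\beta,\qquad(g^*\psi)(\ell)=\frac{|\det g_\beta|^{1/2}}{\|g_\beta\ell\|}\,\psi(g_\beta\ell).
\]
The prefactor is the square root of the Jacobian of $\ell\mapsto g_\beta\ell$. Hence $g^*$ is an isometry, and $(gh)^*=h^*g^*$.

\begin{prop}\label{Prop_gap}
Let $X$ be one of the factors \eqref{model}, and let $\psi_\beta\in\mathcal H_\beta$ be a measurable family with $\|\psi_\beta\|\le1$ for all $\beta$. Then, for every $\beta$,
\[
\big\|\E\,X^*\psi_{X\beta}\big\|\le1-c\,\eps^2/N .
\]
\end{prop}

\begin{proof}
Put $\Psi(X)=X^*\psi_{X\beta}$ and $\overline\Psi=\E\Psi(X)$, and write $\|\overline\Psi\|=1-\delta$. We may assume $\delta\le1/2$. Since $\E\|\Psi(X)-\overline\Psi\|^2\le2\delta$, the set
\[
\mathcal G=\{X:\|\Psi(X)-\overline\Psi\|\le\sqrt{8\delta}\}
\]
has probability at least $3/4$.

Let $u,v$ be an orthonormal basis of $W_\beta$. Then $h_s=I+s\,uv^T$ fixes $\beta$, so $\Psi(Xh_s)=h_s^*\Psi(X)$. By Lemma~\ref{Lem_TV} there is $\eta=c\,\eps/\sqrt N\le1$ such that $\PP(Xh_s\in\mathcal G)\ge1/2$ for $|s|\le\eta$. Hence some $X$ has both $X\in\mathcal G$ and $Xh_s\in\mathcal G$. It follows that
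\[
\|h_s^*\overline\Psi-\overline\Psi\|\le2\sqrt{8\delta},\qquad|s|\le\eta .
\]
Iterating $\lceil2/\eta\rceil$ times gives $\|h_2^*\overline\Psi-\overline\Psi\|\le C\sqrt\delta/\eta$. The same bound holds with $u$ and $v$ exchanged.

Let $\nu$ be the probability measure proportional to $|\overline\Psi|^2d\ell$. We have shown that each of
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
moves $\nu$ by at most $t=C\sqrt\delta/\eta$ in total variation. The set of lines $\{|x|<|y|\}$ and its images under the first matrix and its inverse are pairwise disjoint. So this set has measure at most $(1+2t)/3$. The second matrix gives the same bound for $\{|x|>|y|\}$. The two measures add up to one, so $t\ge1/4$. This gives $\delta\ge c\eta^2$.
\end{proof}

We are now in a position to prove both parts of the theorem.

\begin{proof}[Proof of Theorem~\ref{Thm_uniform} (i)]
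Start with the constant function $1$, and apply Proposition~\ref{Prop_gap} successively to $X_m,\dots,X_1$. For every $\beta$ we obtain
\begin{equation}\label{decay}
\E\int(P_m^*1)(\ell)\,d\ell\le\|\E\,P_m^*1\|\le\exp(-c\,\eps^2m/N).
\end{equation}
Let $O$ be an independent Haar orthogonal matrix. Let $r_j$ be the distance from the $j$-th column of $P_mO$ to the span of the preceding columns. The columns of $O$ determine a pair $\beta$ and a uniform line $\ell$ in $W_\beta$, and $(P_m^*1)(\ell)=\sqrt{r_{i+1}/r_i}$. Thus $\E\sqrt{r_{i+1}/r_i}$ is bounded by the right-hand side of \eqref{decay}.

Given $P_m$, we may replace it by the diagonal matrix $\Sigma$ of its singular values without changing the law of the $r_j$. We can cancel the first $i-1$ coordinates of the $i$-th column of $O$ with a combination of the preceding columns. Also, $r_{i+1}$ is at least the smallest singular value of $\Sigma_{[i+1]}O_{[i+1]}$. This gives
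\[
r_i\le\sigma_i\big(1+\|O_{[i-1]}^{-1}\|\big),\qquad r_{i+1}\ge\sigma_{i+1}/\|O_{[i+1]}^{-1}\|,
\]
where the first norm is read as zero if $i=1$.

Realise $O$ through the QR decomposition of a standard Gaussian matrix $G$. Then $\|O_{[j]}^{-1}\|\le\|G\|\,\|G_{[j]}^{-1}\|$. Each of these two norms is at most $C\sqrt N$ with probability at least $9/10$, see \cite{Ed88}. So, conditionally on $P_m$ and with probability at least $1/2$,
\[
\sqrt{r_{i+1}/r_i}\ge(CN)^{-1}\sqrt{\sigma_{i+1}/\sigma_i}.
\]
Taking expectations proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_uniform} (ii)]
Write $P_{m-1}=U\Sigma V^T$ and $Y=V^TX_mU$. We verify the assumptions of Lemma~\ref{Lem_real}(i) for a number $T\ge1$.

Condition on $P_{m-1}$. The second moment of the Hilbert--Schmidt norm gives $\PP(\|Y\|>T)\le CN/T^2$. The entries of $Y$ are the coordinates of $X_m$ in an orthonormal basis of the space of matrices. By \eqref{Fisher}, the density $f$ of $X_m$ satisfies $\int|\partial f|\le\sqrt{\Lambda N}/\eps$ for the derivative in any unit direction. On almost every line in this direction, $\sup f\le\frac12\int|\partial f|$.

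Almost surely, the entry $(a,b)$ of $Y_{[i]}^{-1}$ equals $1/(Y_{ba}-y)$, where $y$ is a function of the other entries of $Y$. Its modulus therefore exceeds $t$ with probability at most $\sqrt{\Lambda N}/(\eps t)$. Taking $t=T/N$ and a union bound over $a$, $b$ and $i$, we get
\[
\PP\Big(\max_{i<N}\|Y_{[i]}^{-1}\|>T\Big)\le\frac{CN^5}{\eps T}.
\]
By part (i) and Markov's inequality,
\[
\PP\Big(\max_{i<N}\omega_i\ge\frac1{6T^3}\Big)\le CN^2T^3\exp(-c\,\eps^2m/N).
\]
Outside these three events all eigenvalues of $P_m$ are real. The choice $T=\exp(c\,\eps^2m/(4N))$ completes the proof.
\end{proof}

\end{document}
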